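\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\mypara}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}\ }
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{An Approximation Scheme for the Snowblower Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{snowblower problem} (\emph{SBP}) of Arkin, Bender, Mitchell and Polishchuk, a machine walks through a polygon made of pixels and throws the snow of each pixel it enters onto a neighboring pixel. The task is to find a shortest tour that gets all the snow out of the polygon without ever piling it deeper than $D$. For simple polygons, the known approximation factors are $8$ if the snow may be thrown in any direction ($6$ if $D\le3$), at least $10$ if it may not be thrown backwards, and at least $82$ if it is always thrown to the right.

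We replace the first two factors by $1+\eps$ and the third by $2+\eps$, for every $\eps>0$ and with $D$ part of the input. In the first two models, a single polynomial-time algorithm has a ratio that tends to $1$ as the number of pixels grows, uniformly in $D$ and in the shape of the polygon. The rate of convergence comes from a compactness argument and is not explicit.
\end{abstract}

\section{Introduction}

A person who clears a wide driveway by pushing one heap at a time to the curb spends half of the time walking back with nothing to push. It is better to walk parallel to the curb and throw sideways, so that a whole ridge of snow advances on every pass. On a narrow garden path, by contrast, disposal is free and only the route matters. A general polygon mixes these regimes at all scales, which raises the question: \textbf{How close to the optimum can an efficiently computed snowblower tour be?}

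Arkin, Bender, Mitchell and Polishchuk~\cite{abmp} formalized the task as the \emph{snowblower problem}. A polygon $P$ is covered by a unit layer of snow, the machine can handle depth at most $D$, and the exterior of $P$ absorbs any amount. They distinguished three \emph{throw models}. The \emph{default} model allows all four throw directions, the \emph{adjustable-throw} model forbids throwing backwards, and the \emph{fixed-throw} model allows only throwing to the right.

\mypara{Results.}
We improve the approximation factor for simple polygons in all three models and for every $D\ge2$; see Table~\ref{tab}. We also drop the assumption of~\cite{abmp} that no single pixel disconnects $P$. Our two approximation schemes involve one constant, depending only on $\eps$, that we prove to exist but cannot bound. With computable constants we obtain $1+\eps$ for each fixed $D$, and $3/2+\eps$ for all $D$. All constants in the fixed-throw result are computable.

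\begin{table}[hbt]
\centering
\begin{tabular}{|l|c|c|c|}\hline
Model & default & adjustable & fixed\\ \hline
Apx.\ in \cite{abmp} & $8$ \ ($6$ if $D\le3$) & $4+3D/\lfloor D/2\rfloor$ & $34+24D/\lfloor D/2\rfloor$\\ \hline
Apx.\ here & $1+\eps$ & $1+\eps$ & $2+\eps$\\ \hline
Ref. & Theorem~\ref{t:def} & Theorem~\ref{t:adj} & Theorem~\ref{t:fix}\\ \hline
\end{tabular}
\caption{Old and new approximation factors for simple polygons.}\label{tab}
\end{table}

\mypara{Related Work.}
The algorithms of~\cite{abmp} cut $P$ into Voronoi cells, which are lines and combs, and clear each cell by round trips. Tang~\cite{tang} shortened these round trips but did not derive a better ratio. We know of no other improvement.

Without the snow, the SBP is the milling problem~\cite{afm}, for which the planar TSP algorithm of Grigni, Koutsoupias and Papadimitriou~\cite{gkp} is an approximation scheme. The SBP also resembles capacitated vehicle routing, whose Euclidean case has recently been given an approximation scheme~\cite{fgmrs}. A vehicle, however, pays for each round trip, whereas a snowblower can advance many piles at once; and a vehicle can pass a customer, whereas a snowblower must move whatever it meets. The second difference makes the order of the moves matter.

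We borrow several ideas. Lemma~\ref{l:lb}(b) is an analog of a bound of M\"omke and Zhou~\cite{mz}, and the charging in Lemma~\ref{l:tree} follows the tour partitioning of Haimovich and Rinnooy Kan~\cite{hr}. We use the shifting technique~\cite{baker,hm} and the patching of tours along cuts~\cite{arora,gkp}. Our doors are a variant of layering partitions~\cite{cd}, and facts (G1)--(G3) below are standard for squaregraphs~\cite{bce}.

\mypara{Notation.}
A \emph{pixel} is a unit square of the integer grid, and \emph{neighbors} share a side. A \emph{polygon} is a finite set of pixels whose union is a topological disk; equivalently, the set and its complement are both connected. The input consists of a list of the $N$ pixels of a polygon $P$, an integer $D\ge2$, and a \emph{garage} $g\in P$ with a neighbor outside $P$. Every pixel of $P$ but $g$ holds one unit of snow. In a \emph{move}, the snowblower steps to a neighboring pixel $u\in P$ and throws all the snow of $u$ onto one neighbor of $u$ allowed by the model. Snow thrown out of $P$ disappears, and no pixel of $P$ may ever hold more than $D$ units. A \emph{tour} removes all the snow and ends where it began. $\OPT$ is the least number of moves in a tour from $g$. We may assume $D\le N$.

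A legal sequence of moves stays legal if snow is deleted from the starting configuration. We use this \emph{monotonicity} throughout.

Distances are in the $L_1$ metric. For a pixel $p$ of a polygon $Q$, let $h(p)$ be its distance to the nearest pixel outside $Q$. \emph{Boundary pixels} have $h=1$, and $\beta(Q)$ is their number. For $X\subseteq Q$ put
\[ d(X)=\frac1D\sum_{p\in X}h(p),\qquad W(X)=|X|+d(X). \]
Only $O(r^2\beta(Q))$ pixels have $h\le r$, so for every $r\ge1$,
\begin{equation}\label{e:iso}
|Q|\le (D/r)\,d(Q)+O(r^2\beta(Q)).
\end{equation}
A \emph{quad} is a $2\times2$ block of pixels. It is \emph{full} if it lies in $Q$, and two quads are \emph{adjacent} if they share two pixels. A pixel of $Q$ is a \emph{rim} pixel if it lies in a non-full quad, and is \emph{inner} otherwise.

The notation $O(\cdot)$ hides only absolute constants. We take $1/\eps$ to be a large integer and prove ratios with error $O(\eps)$.

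\mypara{Algorithms Overview.}
We first clear any polygon $Q$ nearly optimally, up to an additive term proportional to $\beta(Q)$. To do so we solve a coarse model of each neighborhood by exhaustive search, and realize the coarse solution with rows of piles that advance together. We then cut $P$ along short separators into pieces of two kinds. Small pieces are solved exactly. The other pieces have so little boundary that the additive term is negligible.

\section{Preliminaries}

\mypara{Chords and the Wall Walk.}
A \emph{chord} of a polygon $Q$ is a maximal open segment of a grid line inside the interior of $Q$. Each chord cuts $Q$ into two sides, and each move crosses exactly one chord. The \emph{wall walk} follows $\partial Q$ counterclockwise, just inside $Q$. It visits every rim pixel and crosses each chord twice, once at each end.

The quad on the right of a move $v\to u$ of the wall walk is not full. Hence $v$ or $u$ is a boundary pixel, and the walk has length $O(\beta(Q))$. If the snow of $u$ is thrown to the right and stays in $Q$, then the walk is rounding a reflex vertex; the snow lands on the next pixel of the walk, and the next move throws it out. So if all depths are at most $1$, the wall walk with right throws is legal, clears the rim, and never throws more than one unit onto a pixel of $Q$.

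\mypara{Lower Bounds.}
Consider families of trees $T$ of pixels of $Q$, each containing a boundary pixel of $Q$, together with sets $S_T\subseteq T$ of size at most $D$ that partition $Q$. Let $\tau(Q)$ be the minimum of $\sum|T|$.

\begin{lemma}\label{l:lb}
Let $Q\subseteq P$ be a polygon, and measure $h$ in $Q$.
\begin{itemize}
\item[(a)] Every tour of $P$ makes at least $\tau(Q)$ moves into pixels of $Q$ (at least $\tau(Q)-1$ if $g\in Q$).
\item[(b)] $|Q|\le\tau(Q)$, $d(Q)\le\tau(Q)$, and $|Q|+\lambda d(Q)\le(1+\lambda/2)\tau(Q)+|Q|/D$ for $\lambda=1,2$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Follow each unit of snow of $Q$ until it first leaves $Q$, and group the units by the move in which this happens. A group has at most $D$ units. The pixels it visits form a connected set containing a boundary pixel, and each of them is entered by a move that throws a unit of the group. No move serves two groups, since units thrown together stay together. If $g\in Q$, add the tree $\{g\}$.

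(b) In breadth-first order from a boundary pixel, the $i$th pixel of $T$ has $h\le i$. With $\sigma=|S_T|$ and $x=\sigma/D\le1$, this gives $d(S_T)\le x|T|-x(\sigma-1)/2\le|T|$. Also
\[ \sigma+\lambda d(S_T)\le\sigma(1-\lambda x/2)+\lambda x|T|+x\le(1+\lambda/2)|T|+x. \]
Sum over $T$.
\end{proof}

In particular, $W(P)=O(\OPT)$.

\mypara{Choosing a Scale.}
Given an integer $H$, put $L=H/\eps$, and call a pixel \emph{far} if it has $h\ge H$ in $P$. For $R\subseteq P$, let $U(R)$ be the set of pixels of $P\setminus R$ that have a neighbor in $R$.

\begin{lemma}\label{l:scale}
Given an integer $C\ge2$, we can compute $H\in[C,4^{C/\eps^3}C]$ with the following property. For every family of disjoint polygons $R\subseteq P$ whose pixels all lie within distance $10L$ of far pixels,
\[ \sum_R\bigl(C\beta(R)+H|R|/D\bigr)=O(\eps)W(P)+O(H)\sum_R|U(R)|. \]
\end{lemma}
\begin{proof}
The sets $B=\{p:H/2<h(p)<2H\}$ for $H=C,4C,16C,\dots$ are disjoint. Choose $H$ with $W(B)\le\eps^3W(P)/C$. Let $A$ be the set of pixels of $P$ that have $h\le L$ and lie within $10L$ of a far pixel. Each pixel of $A$ is within $O(L)$ of a pixel with $h=H$, and hence of $\Omega(H^2)$ pixels of $B$. Counting in an $L\times L$ grid gives $|A|=O(\eps^{-2}|B|)$. So $C(1+H/D)|A|=O(\eps)W(P)$. Finally, $\beta(R)\le|R\cap A|+4|U(R)|$, and each $p\in R\setminus A$ has $H/D\le\eps h(p)/D$.
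\end{proof}

\mypara{Carts.}
The operations in this paragraph use right throws only. A clockwise move within a quad throws onto the next pixel of the quad in clockwise order. So if a full quad holds the snowblower and at most $D$ units, then $O(1)$ moves gather its snow into one pile, and put the pile and the snowblower on any two prescribed pixels of the quad. We call such a quad a \emph{cart}. By using the two pixels shared with an adjacent full quad, we move the cart to that quad. It absorbs the snow there, provided that the total is at most $D$.

In a non-full quad, a \emph{run} consists of moving clockwise as far as possible and stepping back. It enters at most two pixels and throws their snow out. A run in an adjacent non-full quad empties a cart.

A pixel is \emph{open} if it, its neighbors, and all full quads containing it are clear.

\begin{lemma}\label{l:tree}
Suppose that all depths in $Q$ are at most $1$ and that the snowblower is on a clear rim pixel $v$. It can do either of the following and return to $v$, leaving no pixel with more snow than before.
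\begin{itemize}
\item[(a)] Let $T$ be a tree with root $v$ whose other pixels are inner, and let $\delta$ denote depth in $T$. Then $T$ can be opened in $O(\sum_{p\in T}(1+\delta(p)/D))$ moves. Snow is thrown out $O(1+|T|/D)$ times, always within a quad containing $v$.
\item[(b)] Let $X\ni v$ be connected and contain a shortest path from each of its pixels to the boundary. Then $X$ can be cleared in $O(W(X))$ moves.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Make a run from $v$ in every non-full quad containing $v$. This clears each neighbor $u$ for which the quad on the right of $v\to u$ is not full. From each such $u$, go counterclockwise around $v$ through the consecutive full quads. Each of them holds at most two units when it is reached. Cart these back and empty the cart before going on. Now $v$ is open.

Next, take a cart along a depth-first traversal of $T$. An inner pixel with an open neighbor already lies in two clear quads. We open it by moving the cart through its other two quads, absorbing at most two units each time. Whenever the load exceeds $D-2$, and once at the end, we take the cart along $T$ to $v$, empty it, and return.

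Consider a trip other than the last. Suppose that it starts at depth $\delta$ and that its load was collected during $\ell$ steps of the traversal. The load has at least $D/2$ units, each collected at depth at least $\delta-\ell$. So $\delta$ is at most $\ell$ plus $2/D$ times the sum of these depths. Each pixel accounts for $O(1)$ units, and the bound follows.

(b) Grow a breadth-first forest in $X$ from its rim pixels, so that $\delta\le h$. Apply (a) to its trees, in depth-first order of their adjacencies. Suppose that a new tree is first reached at a non-root pixel $p$, from a pixel $p'$ of an old tree. Then $\delta(p')\le\delta(p)+1$. To reach the new root, apply (a) to the path that leads from the old root through $p'$ and $p$ to a neighbor of the new root. This costs $O(\delta(p)+\delta(p)^2/D)$, which is within the bound for the new tree.
\end{proof}

\section{Approximation Scheme for the Default Model}\label{s:def}

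We first develop the tools for clearing a polygon $Q$ with little boundary, and then show how to cut $P$ into pieces. None of the operations that we design throws backwards. For later use, we also record the cost of some of them when only right throws are allowed. We put $\lambda=2$ in that case and $\lambda=1$ otherwise.

\mypara{Cells and Convoys.}
Fix $w\ge100$ and put $s=w+2$. Lay out $w\times w$ squares with period $s$ in both directions. A square is a \emph{cell} if it lies in $Q$ together with a surrounding \emph{gutter} of width $2$. The set $X$ of pixels of $Q$ outside the cells is connected. Grow a breadth-first forest in $X$ from the rim. Its depths satisfy $\delta=O(h+w)$, as one sees by rerouting an L-shaped shortest path around the cells.

The \emph{first stage} of our tour is a wall walk, followed by a second wall walk during which Lemma~\ref{l:tree}(a) opens all the trees of this forest. The set $X$ consists of $O(w)$ pixels per cell and of $O(w^2\beta(Q))$ pixels with $h=O(w)$. So both $|X|$ and the cost of the first stage are
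\begin{equation}\label{e:first}
O\bigl(W(Q)/w+|Q|/D+w^3\beta(Q)\bigr).
\end{equation}

A \emph{convoy} is a set of $w$ piles. Convoys are stored in cleared cells, on \emph{slots}: pixels with both coordinates divisible by $4$ and at distance at least $4$ from the sides of the cell. A cell has at least $w^2/25$ slots, and a cart can reach each of them without touching the others. So $O(w^2)$ moves line a stored convoy up along any side of the cell, or store it again.

A lined-up convoy is \emph{hauled} along a row or column of cells. The snowblower walks through the line from one gutter to the other and throws each pile one step ahead. It then steps ahead and does the same in the opposite direction. With right throws only, it first walks back through the pixels just cleared. Hauling costs at most $\lambda s^2$ moves per cell crossed. If that cell still has its snow, then it is cleared and each pile gains at most $w$ units.

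\begin{lemma}\label{l:ship}
Suppose that $X$ is open. Suppose also that the piles of each cell, read row by row, are divided into consecutive groups of at most $D$ units, and that the number of groups in each cell is a multiple of $w$. Then $Q$ can be cleared with $O(|X|)$ moves, plus $O(w)$ per pile, plus $(\lambda+O(1/w))h+O(w)$ per group, where $h$ is measured at the group's cell. Each group leaves $Q$ in one throw.
\end{lemma}
\begin{proof}
Give each cell a \emph{route} to the nearest square that is not a cell, breaking ties lexicographically and going first horizontally and then vertically. A route has $h/s+O(1)$ cells, and each suffix of a route is a route. Walk through $X$. On meeting a nonempty cell, empty the nonempty cells of its route, beginning at the far end. Charge the extra walking, $O(h+w)$, to the cell met.

Thus each cell is emptied when the rest of its route is clear. Its first remaining pile always lies in an otherwise clear quad, so a cart can take the groups one at a time. Line up $w$ groups in the next cell, and haul them to the last cell of the route, storing them at the turn and at the end. From there $\delta=O(w)$, so each is carted out in $O(w)$ moves. If the route has only one cell, cart the groups out directly. One convoy costs $\lambda sh+O(h+w^2)$, including the walk back.
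\end{proof}

\mypara{Tiles and Covers.}
When $D$ is large, a convoy should collect snow while it travels. We plan this in a coarse model. Put $K=\eps^{-2}$ and $a=\eps^{-18}$. Let $f$ be a $1$-Lipschitz function on $[0,K]^2$. For $n\ge a$, divide this square into \emph{blocks} of side $1/n$, and put $c=\lfloor(1-\eps)n\rfloor$. An \emph{$n$-cover} is a family of rooted trees $T$ of blocks, with nonempty sets $S_T\subseteq T$ of size at most $c$ that partition the blocks. We say that $T$ \emph{owns} the blocks of $S_T$. The \emph{excess} of the cover is
\[ E=n^{-2}\sum_T\bigl(|T\setminus S_T|+|S_T|\,f(r_T)\bigr), \]
where $r_T$ is the center of the root of $T$. Let $\Phi_n(f)$ be the least excess of an $n$-cover.

\begin{lemma}\label{l:compact}
There is $b=b(\eps)$ such that $\min_{a\le n\le b}\Phi_n(f)\le\Phi_D(f)+\eps^3$ for all $f$ and all $D\ge a$.
\end{lemma}
\begin{proof}
Adding a constant to $f$ changes all the $\Phi_n(f)$ by the same amount, so assume $f(0)=0$. The set of these functions has a finite $\eps^3/(3K^2)$-net in the supremum norm. For each $f'$ in the net, choose $n\ge a$ such that $\Phi_n(f')$ is within $\eps^3/3$ of $\inf_{n'\ge a}\Phi_{n'}(f')$. Let $b$ be the largest choice. The claim follows since $|\Phi_n(f)-\Phi_n(f')|\le K^2\|f-f'\|_\infty$ for every $n$.
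\end{proof}

This is the only nonconstructive step of the paper.

Now let $D\ge a$, and cut the plane into \emph{tiles} of $KD\times KD$ pixels. Extend $h$ to the plane as the distance to the centers of the pixels outside $Q$. A tile with lower left corner $z_0$ defines the function $f(z)=h(z_0+Dz)/D\ge0$.

\begin{lemma}\label{l:shift}
For some offset of the tiling, $|Q|+D^2\sum_{\mathrm{tiles}}\Phi_D(f)\le(1+O(\eps))\tau(Q)$.
\end{lemma}
\begin{proof}
For $n=D$, blocks are pixels. Choose the offset at random, and make each pixel outside $Q$ a singleton tree, at no cost. Take a family that attains $\tau(Q)$. We bound the contribution of each of its trees $T$ to the left side.

Replacing $T$ by the singletons of $S_T$ contributes $|S_T|+d(S_T)\le|S_T|+|T|$. Do this if $|T|\ge D/\eps$, which contributes at most $(1+\eps)|T|$. Do it also if a smaller $T$ meets two tiles; this has probability at most $|T|/(KD)\le\eps$. Otherwise root $T$ at a boundary pixel, where $f=1/D$, so that it contributes $|T|+|S_T|/D$. If $|S_T|>c$, hand at most $2\eps D$ of its pixels over to singleton trees. This adds at most $2\eps D(1+|T|/D)=O(\eps|T|)$.
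\end{proof}

\mypara{Clearing a Wide Polygon.}
Call a tour of $Q$ \emph{frugal} if it has two properties. First, for every set $U$ of pixels outside $Q$, it throws snow onto $U$ only $O(|U|+|Q|/D)$ times. Second, whenever it throws snow out, any other snow on the rim has never been moved.

\begin{lemma}\label{l:wide}
For each $b\ge a$ there is a computable $C=C(\eps,b)$ such that, from any clear boundary pixel of a polygon $Q$, we can find in polynomial time a frugal tour of length at most
\begin{itemize}
\item[(i)] $|Q|+\lambda d(Q)+O(\eps)W(Q)+C\beta(Q)$;
\item[(ii)] $(1+O(\eps))\tau(Q)+C\beta(Q)$, if $\lambda=1$ and $b$ is as in Lemma~\ref{l:compact}.
\end{itemize}
\end{lemma}
\begin{proof}
Let $D_1$ be a sufficiently large computable function of $\eps$ and $b$.

Suppose first that $D<D_1$. Take $w=D/\eps$. After the first stage, apply Lemma~\ref{l:ship} to groups of $D$ consecutive pixels. By \eqref{e:iso} with $r=wD/\eps$, the term $O(w|Q|)$ is $O(\eps)d(Q)$ plus a bounded multiple of $\beta(Q)$. The length is therefore at most $\lambda d(Q)+O(\eps)W(Q)+C\beta(Q)$, which gives both bounds.

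Now let $D\ge D_1$, and take $w=100(Kb)^2$. By \eqref{e:iso}, the quantity \eqref{e:first} is within the allowed error. We try every offset of the tiling.

A tile is \emph{deep} if the maximum $h^*$ of $h$ over its pixels is at least $\eps D$. The ball of radius $\eps D/2$ around a maximizing pixel has $W=\Omega(\eps^2(D^2+Dh^*))$, and these balls have bounded overlap. So a cost of $O(\eps^3(D^2+Dh^*))$ per deep tile sums to $O(\eps)W(Q)$. We call such a cost \emph{negligible}. The costs $O(K^3D^2/\sqrt a)$ and $O(K^3D^2/w)$ are negligible. By the choice of $D_1$, so is each cost below that is at most $D+h^*$ times a function of $\eps$ and $b$.

\step{Blocks.}
Choose a cover for each deep tile. For (i), take the $a$-cover by singletons. For (ii), take an $n$-cover of least excess over $a\le n\le b$, found by exhaustive search. The excess is at most that of the singleton $n$-cover, and $f$ varies by at most $2K$, so $\sum|T|=O(K^3n^2)$.

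Let $M$ be the largest multiple of $2w$ with $(M+1)s\le D/n$, and put $m=Ms=D/n-O(w^2)$. Realize the blocks as a contiguous array inside the tile, each block consisting of $M\times M$ of our squares. Every block is then within $O(D/n)$ of its ideal position. Delete the blocks that contain a square that is not a cell. The trees split into components; discard those that own nothing, and root the others at their blocks nearest to the old root. A new root is next to a deleted block, so it has $f=O(1/n)$. Thus $D^2E$ grows negligibly. At most $(Kb)^2$ trees remain.

\step{Order.}
A \emph{task} is a pair $(T,x)$ with $x\in T$. Order the tasks of each tree with children before parents. We want to merge these orders so that, in each block, the owner's task comes first.

To this end, rechoose the partition into sets $S_T\subseteq T$, keeping their sizes, so as to minimize the sum of the positions of the blocks in their owners' orders. The excess is unchanged. Now merge greedily, and suppose that we get stuck. Then the next block $x_T$ of each unfinished tree $T$ is owned by another unfinished tree $T'$, in whose order $x_{T'}$ strictly precedes $x_T$. Along a cycle of the map $T\mapsto T'$, give each $x_T$ to $T$. This keeps the sizes and lowers the sum, a contradiction.

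\step{Lanes.}
Put $k=\lceil\sqrt n\rceil$. The \emph{skeleton} of $T$ consists of the root and all blocks with at least $k$ descendants. It has at most $\max(1,|T|/k)$ leaves. So it splits into $1+O(|T|/k)$ paths directed toward the root, called \emph{segments}, each having at most $k$ blocks and being joined by earlier segments only at its first block.

Through each segment draw $M$ disjoint \emph{lanes} of cells, numbered from the left. They are straight in the first and last block. Where the segment turns, they are L-shaped, with corners on a diagonal of the block. In every block, lanes $i$ and $M+1-i$ together have exactly $2M$ cells; we call them a \emph{lane pair}. The cells on the border or on a diagonal of any block are \emph{yards}.

\step{Loads.}
The convoys of $T$ travel in pairs. We assign to them cells of the blocks of $S_T$, treating the segments from the leaves to the root. Consider a segment $e$, and let $\nu$ be the number of blocks of $S_T$ on the path to the root after $e$.

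The pairs arriving at $e$ take distinct lane pairs, and are assigned the cells of these lanes in blocks of $S_T$. In each pair, the convoy with fewer cells so far takes the lane that gives more. Next consider the unassigned non-yard cells of $S_T$ in $e$ and in the non-skeleton subtrees hanging from $e$. From these, form as many \emph{new} pairs as possible, with $(c+1-\nu)M$ cells per convoy. New pairs start in the last yards of unused lane pairs of $e$.

By induction, each pair leaving $e$ has exactly $2(c+1-\nu)M$ cells. All these cells come from at most $c-\nu$ blocks. So fewer than $M/2$ pairs leave $e$, and by the same count fewer than $M/2$ arrive at any segment. Hence there are enough lanes, and $T$ has at most $|S_T|M/(c+1)$ convoys.

The two convoys of a pair never differ by more than $2kM$ cells. A cell contributes at most $w$ units per pile of its convoy, so a pile has at most $(c+1+k)Mw\le nMw\le D$ units. A yard holds at most one convoy of each tree at a time, so it has enough slots.

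\step{The tour.}
Call a non-yard cell \emph{swept} if it was assigned as part of a lane. Call a cell of $Q$ \emph{spare} if it is a yard or is unassigned. The first stage is followed by four more.

\begin{enumerate}
\item Walk through $X$, and gather the snow of each unswept cell into one pile at its center by a clockwise inward spiral with right throws. This costs $w^2+O(w)$ per cell.

\item Traverse the forest in $X$ again with a cart, collecting the piles of the spare cells, and emptying the cart when its load exceeds $D/2$ and at the end of each tree. As in Lemma~\ref{l:tree}, this costs $O(|X|+w|Q|/D+d(\text{spare cells}))$. Cells that meet no deep tile, or lie in a deleted block, have $h=O(\eps D)$. The other spare cells are the yards, the cells of a deep tile outside its array of blocks, and fewer than $2nM$ cells per segment. Their area is at most $D$ times a function of $\eps$ and $b$ per deep tile, so their cost is negligible.

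\item Walk through $X$, and treat each connected set of surviving blocks of a tile when it is reached.

First build the new convoys by cart, with $(c+1-\nu)M/w$ cells per pile. Take the cells in their order along a walk through the gutters of the segment and its hanging subtrees. The walks cost $O(wM^2)$ per block of each tree, or $O(K^3D^2/w)$ per tile. Taking a pile to its yard costs $O(km)$, and a tile has $O(K^2D)$ piles. Both totals are negligible.

Then perform the tasks in order. Task $(T,x)$ hauls those convoys of $T$ that pass through $x$ along their lanes, storing them in each yard on the way. If $T$ owns $x$, this clears the swept cells, at $s^2$ moves each. Otherwise the cells crossed are already clear, and the hauling costs at most $m^2\le D^2/n^2$. The stops in yards and the walks between convoys cost $O(Mw^2+Mm)$ per task. The walks between tasks cost at most $D$ times a function of $\eps$ and $b$. Between segments, the piles are carted through the gutters to their new lanes, at a cost of $O(m^2)$ per non-root segment, or $O(K^3D^2/k)$ per tile. These overheads are negligible. In case (i), this stage has no hauling at all.

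\item Apply Lemma~\ref{l:ship} with each pile as a group. A tree $T$ has at most $|S_T|D/((1-\eps)n^2)$ piles, all at $h\le Df(r_T)+O(D/n)$.
\end{enumerate}

There are at most $|Q|/s^2$ cells, so the length is at most
\[ |Q|+(\lambda+O(\eps))\sum_{\text{deep tiles}}D^2E+O(\eps)W(Q)+C\beta(Q). \]
For a singleton cover, $D^2E$ differs negligibly from $d(Q\cap\text{tile})$. This gives (i). Lemmas~\ref{l:compact} and~\ref{l:shift} give (ii).

For both ranges of $D$, snow leaves $Q$ in $O(|Q|/D)$ throws, apart from $O(1)$ throws next to each rim pixel. Moreover, the only moved snow on the rim is the snow currently being handled. So the tour is frugal.
\end{proof}

\mypara{Doors.}
We return to $P$. The \emph{level} $\rho(p)$ is the length of a shortest path in $P$ from $g$ to $p$. A shortest path crosses no chord twice, since it could be shortened along that chord. So $\rho(p)$ is the number of chords separating $p$ from $g$, and each neighbor of $p$ in $P$ is one level \emph{higher} or \emph{lower}. Moreover:
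\begin{itemize}
\item[(G1)] In a full quad, $\rho$ increases in the same direction along parallel edges.
\item[(G2)] No pixel has two opposite lower neighbors.
\item[(G3)] A pixel and two of its lower neighbors lie in a full quad.
\end{itemize}
Fact (G1) is immediate. For the others, let $u,u'$ be lower neighbors of $p$ across chords $\sigma,\sigma'$. A shortest path from $g$ through $u$ to $p$ crosses $\sigma'$ before it crosses $\sigma$. So $\sigma'$ has points on both sides of $\sigma$, and the chords cross at a corner of $p$.

If $Y$ is a component of $\{\rho\ge t\}$, we call $\Delta=\{p\in Y:\rho(p)\le t+1\}$ the \emph{door} of $Y$, and $t$ its level.

\begin{lemma}\label{l:door}
Every door $\Delta$ is connected and contains a boundary pixel. There is an absolute constant $\kappa\ge3$ such that if $\Delta$ contains a simple path of $\kappa H$ steps starting at $p$, then $p$ is within $2\kappa H$ of a far pixel.
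\end{lemma}
\begin{proof}
Join two pixels of $\Delta$ by a walk in $Y$. A highest pixel of the walk, if it is above level $t+1$, can be removed, or replaced by the opposite pixel of the quad in (G3). Repeating this brings the walk into $\Delta$.

By (G2), a highest pixel of $Y$ is a boundary pixel. If it is not in $\Delta$, then the wall walk, on its way there from $g$, makes a move within $\Delta$. One end of this move is a boundary pixel.

Now let $p_0,p_1,\dots$ be the pixels of level $t$ on the given path. By (G3), $p_{i-1}$ and $p_i$ are opposite in a full quad $\pi_i$, whose highest pixel lies between them on the path. Divide the diagonal steps $p_{i-1}p_i$ into maximal straight \emph{stretches}. Since the path is simple, the two quads at a turn share their lowest pixel.

Choose coordinates so that a stretch of $j$ steps goes from $(0,j)$ to $(j,0)$ with the lower side toward the origin; by (G2), this side is the same for all its quads. Repeated use of (G3) shows that the \emph{triangle} $\{x,y\ge0,\ x+y\le j\}$ lies in $P$, and that $\rho=t-j+x+y$ on it. Call $(0,0)$ its \emph{apex}. The triangle of an adjoining stretch of $j'$ steps is on the other side of one of the axes, and its apex is at distance $|j-j'|$ from $(0,0)$.

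If both adjoining stretches had at least $j$ steps, the apex would have four higher neighbors. It would then be $g$, but $g$ is a boundary pixel. So the lengths of the stretches first increase and then decrease.

Give each stretch the $j(j+1)/2$ full quads whose lowest pixels are the pixels of its triangle below level $t$. No quad is given to two stretches: translating it horizontally, in the direction of increasing $\rho$, until its lowest pixel has level $t-1$ produces one of the quads $\pi_i$ of its stretch. In each monotone part of the sequence, the stretches with lengths in $[J,2J)$ have their apexes within distance $J$ of each other. By area, there are $O(1)$ of them. Summing over powers $J$ of two, the length of the path is at most a constant times that of its longest stretch. For large $\kappa$, this stretch has $j\ge3H$, and then the pixel $(H,H)$ of its triangle is far.
\end{proof}

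Call a door \emph{narrow} if no far pixel is within $2\kappa H$ of it. By Lemma~\ref{l:door}, any two pixels of a narrow door are joined inside it by at most $\kappa H$ steps. By the same lemma, every pixel of any other door is within $3\kappa H$ of a far pixel.

A narrow door must be cleared before it can be used. The difficulty is that the snowblower may arrive with deep piles all around it.

\begin{lemma}\label{l:enter}
Let $\Delta$ be a narrow door of $Y$, of level $t\ge2$, and let all depths in $Y$ be at most $1$. Suppose that the snowblower makes a legal move to a pixel $x\notin Y$ adjacent to $Y$, throwing out of $P$ if $x$ is a boundary pixel. Then it can clear $\Delta$ and return to $x$ in $O(H|\Delta|+|Y\cap\{\rho\le t+3H\}|)$ moves. Afterwards all depths in $Y$ are at most $1$, and nothing outside $Y$ has changed.
\end{lemma}
\begin{proof}
We grow a connected clear set $Z\subseteq Y\cup\{x\}$ that contains $x$ and a boundary pixel. Call a pixel \emph{free} if it is in $Z$ or outside $P$. Suppose that a pixel has a neighbor in $Z$ and a second free neighbor. Then it can be freed, however deep its pile: enter it from the first neighbor, throw onto the second, and push the pile through $Z$ and out of $P$. All such trips will have length $O(H)$.

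This gives the following \emph{rule}. Let $v\in Z$, let $v'$ be a free neighbor of $v$, and let $v,v',u',u$ be a quad in cyclic order. If each of $u,u'$ is free or is a pixel of $Y$ of depth at most $1$, then $u$ can be freed. Indeed, if neither is free, enter $u$ and throw onto $u'$; then $u'$ has two free neighbors and is freed as well.

\step{Spreading.}
Suppose that all depths in $Y$ are at most $1$, and that $v\in\Delta\cap Z$ has a free neighbor other than $x$. We claim that all neighbors of $v$ in $Y$ can be freed. By (G2), the neighbors that are not lower (counting those outside $P$) are consecutive around $v$, and the given free neighbor is among them or next to one of them. The rule frees them in turn, because every neighbor in $P$ of a higher neighbor lies in $Y$.

Now let $u\in Y$ be a lower neighbor. Of the two quads containing $v$ and $u$, at most one has $u'$ lower than $u$, by (G2). If $v$ has a second lower neighbor, then by (G3) it lies in that quad. So the rule applies in the other quad, and the claim holds. Once we have one such $v$, we therefore clear all of $\Delta$ in breadth-first order, in $O(H|\Delta|)$ moves.

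\step{Starting.}
Let $y\in Y$ be the pixel that received the throw from $x$, or any neighbor of $x$ in $Y$ if there is none. We arrange that spreading can start from $y$. By (G2) and reflection, assume that $x=(0,0)$, that $y=(0,1)$, and that $(1,0)$ is not lower than $x$.

If $y$ is a boundary pixel, enter it and throw its pile out. Otherwise $(1,1)\in P$. If $(1,0)\notin P$, then $x$ is a boundary pixel, $y$ received nothing, and $(1,1)\in Y$ by (G3). The rule at $x$ then frees $y$ and $(1,1)$.

In the remaining case, the quad of $x$ and $(1,1)$ is full. Choose a pixel $(i,j)\notin P$ with $i\ge1$ and $j\ge0$ that minimizes $r=i+j$. Since $\Delta$ is narrow, $r\le3H$. The $\Omega(r^2)$ pixels $(i',j')$ with $i'\ge1$, $j'\ge0$ and $i'+j'<r$ lie in $P$. By (G1) and (G2), their levels are $t-1+i'+j'$, so they lie in $Y\cap\{\rho\le t+3H\}$.

Walk east to column $i$ and then north, stopping at the first boundary pixel $z$ after $x$. Throw north before column $i$, throw east in column $i$, and throw out of $P$ at $z$. The pixels that receive these throws in $P$ are distinct pixels of $Y$, off the path and different from $y$, so their depths stay at most $2$. Call them and $y$ the \emph{pockets}. Let $Z$ be the path.

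The pixel $z$ has a neighbor outside $P$. Starting from it, apply the rule in the quads ahead of $z$ to free the neighbor of $z$ on the side of the last pocket. Each application frees the north or east neighbor of $z$, which is higher than $z$ if it is in $P$, and involves no pocket. Now free the pockets in reverse order. Each has one neighbor on the path and a second free neighbor. The latter is the pixel just freed, except for the pocket $(i-1,1)$, for which it is $(i,1)$. This takes $O(r^2)$ moves and ends with $y$ and $(1,1)$ in $Z$.
\end{proof}

\mypara{Clearing the Domain.}
We can now assemble the tour.

\begin{theorem}\label{t:def}
In the default model, there is a polynomial-time algorithm whose tour has length $(1+o(1))\OPT$ as $N\to\infty$, uniformly in $P$, $g$ and $D\ge2$. Consequently, for every $\eps>0$, a $(1+\eps)$-approximate tour can be found in time polynomial in $N$, with exponent independent of $\eps$.
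\end{theorem}
\begin{proof}
Fix $\eps$ and $b$. Take $C$ from Lemma~\ref{l:wide}, and then $H$ and $L$ from Lemma~\ref{l:scale}. For a residue $j$ modulo $L$, the \emph{cut levels} are the levels $t\ge2$ with $t\equiv j$. The algorithm tries every $j$; we analyze a random one.

\step{Pieces.}
Remove the narrow doors whose levels are cut levels, and call the remaining components \emph{pieces}. If the door of $Y$ has level $t$, then all pixels of $P\setminus Y$ adjacent to $Y$ lie in one door of level $t-2$. So for a removed door they lie in one piece. Hence pieces and removed doors form a tree, rooted at the piece of $g$. Every other piece has one \emph{parent door}, and the remaining doors adjacent to a piece are its \emph{child doors}. For a piece $R$, each component of $P\setminus R$ contains exactly one door adjacent to $R$, and so contains a boundary pixel. Thus $R$ is a polygon.

A piece is \emph{big} if it contains a door of a cut level, and \emph{small} otherwise. Every pixel of a small piece descends to the parent door, or to $g$, within $L+1$ steps. So a small piece has $O(L^2)$ pixels.

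Every pixel of a big piece descends within $L+1$ steps to a door that is not narrow, to the parent door, or to $g$. In the last two cases, the same descent is possible from a lowest door of a cut level in the piece. So every pixel of a big piece is within $2L+O(H)$ of a far pixel, and Lemma~\ref{l:scale} applies to the big pieces.

\step{Plans.}
A \emph{plan} for a piece $R$ is a sequence of moves into pixels of $R$ with the following properties.
\begin{itemize}
\item Each move starts where the previous one ended, or else in a removed door adjacent to that pixel. The latter is called a \emph{transfer}.
\item The first move starts in the parent door and the last ends next to it. For the root piece, the plan starts and ends at $g$.
\item If only $R$ has snow, and snow thrown out of $R$ vanishes, then the moves are legal and clear $R$.
\item For each child door, the first move that ends next to it throws at most $D-1$ units onto it.
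\end{itemize}
Once a narrow door is clear, $O(H)$ moves suffice for a transfer. They also suffice to push a pile along the door, throw it out of $P$, and return. The \emph{cost} of a plan is its number of moves, plus this $O(H)$ fee for each transfer and for each throw of snow onto a door.

Given plans for all pieces, execute the plan of the root, pushing out at once each pile thrown onto a cleared door. When the snowblower first comes next to a child door, clear that door by Lemma~\ref{l:enter}; the last property of plans makes the arriving move legal. If several doors are reached at once, begin with the one that receives the throw. Then execute recursively the plans of the pieces behind the door, and resume. By monotonicity, this is a tour. Apart from the costs of the plans, it uses $O(H|\Delta|+|Y\cap\{\rho\le t+3H\}|)$ moves per removed door. The expected sum of these terms is $O(HN/L)=O(\eps N)$.

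\step{Choosing the plans.}
Fix an optimal tour, and let $n_R$ be its number of moves into $R$. These moves form a plan for $R$. In particular, the last property holds because a child door still has its initial snow when it is first approached. Fees arise only at moves within two levels of a cut level, so their expected total over all pieces is $O(H\cdot\OPT/L)=O(\eps)\OPT$. For each small piece, we find a cheapest plan by a search of the configurations, whose number is bounded in terms of $L$.

For a big piece $R$, take the moves of the wall walk of $P$ into $R$, followed by the tour of $R$ from Lemma~\ref{l:wide}(ii). The wall walk comes next to every child door and throws at most one unit at a time onto it, so this is a plan. Suppose that $b$ is as in Lemma~\ref{l:compact}. By frugality, the plan costs at most
\[ (1+O(\eps))\tau(R)+O\bigl(C\beta(R)+H|R|/D+H|U(R)|\bigr). \]
The expected value of $\sum|U(R)|$ is $O(N/L)$. Since $\sum n_R\le\OPT$, Lemmas~\ref{l:lb}(a) and~\ref{l:scale} show that the expected length of our tour is $(1+O(\eps))\OPT+O(1)$.

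\step{Removing the parameters.}
For every $b\ge a$, the procedure outputs a valid tour in time $F(\eps,b)N^\gamma$, for some function $F$ and an absolute constant $\gamma$. Run it for all pairs with $1/\eps\le N$ and $a\le b\le N$, stopping each run after $N^{\gamma+1}$ steps. Output the shortest tour found, or the tour of Lemma~\ref{l:tree}(b) with $X=P$ if no run finishes. For each fixed $\eps$, the run with $b=b(\eps)$ finishes once $N$ is large. This proves the first claim. The second follows by solving instances of bounded size exactly.
\end{proof}

\section{Other Models}

\subsection*{Adjustable Throw Direction}

Back throws can enter the tour of Theorem~\ref{t:def} only through the plans of small pieces. Restrict the search to plans without back throws, and compare with an optimal adjustable-throw tour. The proof is otherwise unchanged.

\begin{theorem}\label{t:adj}
Theorem~\ref{t:def} holds also in the adjustable-throw model.
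\end{theorem}

\subsection*{Fixed Throw Direction}

With right throws only, we can no longer push piles along a door. We cut along straight lines instead, and use the wall walk to reach and clear the cuts. The wall walk costs about as much as the optimum spends in the narrow parts of $P$. This matches the factor $2$ that hauling loses in the wide parts.

\begin{theorem}\label{t:fix}
In the fixed-throw model, for every $\eps>0$ and $D\ge2$, a $(2+\eps)$-approximate tour can be found in time $F(\eps)N^{O(1)}$, where $F$ is computable.
\end{theorem}
\begin{proof}
Take $C=C(\eps,a)$, and take $H$ and $L$ from Lemma~\ref{l:scale}. Cut the plane into $L\times L$ \emph{lots}. We try all offsets and analyze a random one. A lot is \emph{thin} if it does not contain $g$ and no far pixel is within distance $L$ of it. The \emph{margin} of a thin lot is its outer frame of width $10H$, and the \emph{core} is the rest. \emph{Rooms} are the components of the intersections of $P$ with the cores. \emph{Halls} are the components of $P$ minus the thin lots. Let an optimal tour make $n_1$ moves into thin lots and $n_2$ moves into halls.

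Let $X'$ consist of the pixels of $P$ that lie in a quad meeting a margin, together with a shortest path from each of them to the boundary. All of $X'$ is within $O(H)$ of the sides of the lots, so the expected value of $W(X')$ is $O(\eps)W(P)$.

Each room or hall $R$ is a polygon. Indeed, a hole of $R$ would lie in $P$; for a room it would then belong to $R$, and for a hall it would contain a whole thin lot. Also $\partial R$ shares a pixel side with $\partial P$, since $P$ contains no whole core and no whole lot next to a thin lot. So $\partial R\setminus\partial P$ consists of \emph{arcs}, each of which cuts $P$ in two and is crossed by the wall walk. The pixels along the outer side of an arc form a path in $X'$, its \emph{sidewalk}.

\step{Disposal.}
Suppose that a move throws a pile from a room or hall onto a margin. Every $3H\times3H$ square in the margin contains a pixel outside $P$. Take the quad on the right of the move as a cart, and steer it toward a nearby outside pixel, through quads that meet the margin and miss the core. Make a run in the first non-full quad met, which may be the initial one, and return. This disposes of the pile in $O(H)$ moves, provided that the quads used hold no other snow.

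\step{Rooms.}
For each room $R$, suppose that only $R$ has snow. Find by exhaustive search a shortest tour that starts on the sidewalk of the arc separating $R$ from $g$, and stays in $R$ and the margin of its lot.

To bound its length, take the moves of the optimal tour into $R$, and dispose at once of each pile thrown onto the margin. The initial quad consists of the two pixels just visited and two margin pixels, and the later quads can be taken in the margin, so this is possible. Regard the optimal tour as cyclic. Each of its excursions from $R$ leaves and returns across the same arc. Replace the excursion by the path $\sigma$ along the sidewalk.

The path $\sigma$ has at most five straight parts. So we can center on it $\Omega(|\sigma|/H)-O(1)$ disjoint squares of side $12H+1$, each of which $\sigma$ meets only by passing straight through. The excursion must enter the concentric square of side $6H+1$ in each. Otherwise the closed curve formed by $\sigma$ and the excursion would have different winding numbers on the two halves of that square. One half would then lie in $P$ and contain a far pixel.

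Hence $|\sigma|$ is $O(H)$ plus a constant times the number of moves of the excursion in these squares. A move is charged in this way at most four times, because its projection onto a side of the core determines the room. All charged moves are within $O(H)$ of the sides of the lots. The $O(H)$ terms arise only at moves into the outermost pixels of cores, of which there are $O(\OPT/L)$ in expectation. So the tours of the rooms have expected total length at most $n_1+O(\eps)\OPT$.

\step{Halls.}
For a hall $R$, use Lemma~\ref{l:wide}(i) with $\lambda=2$, and dispose at once of each pile thrown onto a margin. Suppose that the components of $X'$ containing the sidewalks of $R$ have been cleared. Then the quads used hold no unmoved snow, and by frugality they hold no other moved snow. By Lemma~\ref{l:lb}(b), the cost is at most
\[ (2+O(\eps))\tau(R)+O\bigl(C\beta(R)+H|R|/D+H|U(R)|\bigr). \]
Every pixel of a hall is within $3L$ of a far pixel or lies in the lot of $g$. The latter pixels add only $O(HL^2)$ to the bound of Lemma~\ref{l:scale}. The expected value of $\sum|U(R)|$ is $O(N/L)$. So the halls have expected total cost at most $2n_2+O(\eps)\OPT+O(HL^2)$.

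\step{The tour.}
Follow the wall walk from $g$, with two kinds of interruptions. On first entering a component of $X'$, clear it by Lemma~\ref{l:tree}(b). After leaving a room or hall for the last time, run its tour; for the hall of $g$, do so at the end. By then the walk has crossed all the arcs of that room or hall, so the components of $X'$ that its tour needs are clear. The last exit from a room is across the arc facing $g$, so the start of its tour is reached along the sidewalk. The tour of a hall starts from the last of its pixels visited.

If an interruption falls just after snow was thrown onto the next pixel of the walk, first make the next move and step back. Thus all depths are at most $1$ at every interruption. Clearing $X'$ and making these connections costs $O(W(X'))$.

It remains to bound the wall walk, whose length is twice the number of chords. The optimal tour also crosses every chord at least twice, so the chords that border only pixels of thin lots contribute at most $n_1$. Any other chord borders a boundary pixel of some hall, so these chords contribute $O(\sum\beta(R))$, summed over the halls. The expected total is at most
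\[ 2n_1+2n_2+O(\eps)\OPT+O(HL^2)=(2+O(\eps))\OPT+O(HL^2). \]
Instances with $N<HL^2/\eps$ are solved exactly.
\end{proof}

\section{Extensions}

\mypara{Computable Constants.}
There are two ways to avoid Lemma~\ref{l:compact} in Theorems~\ref{t:def} and~\ref{t:adj}. If $D$ is fixed, take $D_1>D$ in Lemma~\ref{l:wide}. Only the first case of its proof is then used, and we obtain the ratio $1+\eps$ in time $F(\eps,D)N^{O(1)}$ with $F$ computable. For arbitrary $D$, use part (i) of Lemma~\ref{l:wide}, with $b=a$, on the big pieces. By Lemma~\ref{l:lb}(b), this gives the ratio $3/2+\eps$ in time $F(\eps)N^{O(1)}$ with $F$ computable.

\mypara{Open Problems.}
We would like to know a computable bound on $b(\eps)$, and whether the fixed-throw model has an approximation scheme. Our theorems do not cover polygons with holes. There a tour can leave a piece by one door and return by another, so the orders of the moves in different pieces constrain each other. Finally, the NP-hardness proof of~\cite{abmp} uses holes, so an exact polynomial-time algorithm for simple polygons is not ruled out.

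\end{document}
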